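\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cind}{c\textup{-ind}}

\begin{document}

\title[Principal series components by averaging]{Principal series components of the Gelfand-Graev representation by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group over a non-archimedean local field and
let $(K,\rho)$ be Roche's type for a principal series block of $G$. Mishra
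and Pattanayak showed, under assumptions on the center and the field, that
the $\rho$-isotypical component of the Gelfand-Graev representation is
induced from the sign character of a finite Hecke algebra. We give a direct
proof under the same assumptions. An identity in the Hecke algebra expresses
$T_{s}+1$ through the average over a root subgroup $\mathrm{SL}_{2}(\cO)$,
and the Bruhat decomposition then shows that $T_{s}+1$ kills an explicit
generator. All depths are treated at once, without character sums or the
representation theory of finite reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, and
let $G$ be a split connected reductive $F$-group with Borel subgroup $B=TU$.
A non-degenerate character $\psi$ of $U$ gives rise to the Gelfand-Graev
representation $V=\cind_{U}^{G}\psi$. To a character $\chi$ of $T(\cO)$,
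Roche \cite{Ro98} attaches a type $(K,\rho)$ for a principal series block.
The component of $V$ in this block is determined by the module $V^{\rho}$
over the Hecke algebra $\cH(G,\rho)$.

Now suppose that $\chi=1$ or that $G$ has connected center, and in positive
depth impose Roche's conditions on $F$. Then $\cH(G,\rho)$ is an
Iwahori-Hecke algebra, with a finite part $\cH_{W,\chi}$. Mishra and
Pattanayak \cite[Theorem 3]{MP21} proved that
$V^{\rho}\cong\cH(G,\rho)\otimes_{\cH_{W,\chi}}\sgn$ when $\psi$ has generic
depth zero. We reprove this as Theorem \ref{thm:main}. The main point is to
show that $T_{s}+1$ kills the function $\phi\in V^{\rho}$ supported on $UK$,
for each simple reflection $s=s_{\alpha}$ of $\cH_{W,\chi}$. In general
$\alpha$ is not a simple root of $G$, which makes $T_{s}$ awkward to compute.
We therefore multiply by a translation $z$ lying far out along the wall of
$\alpha$. Lemma \ref{lem:identity} says that
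\[
(e\,z\,e)(T_{s}+1)=(q+1)\,e\,z\,e_{S}\,e,
\]
where $e$ is the idempotent of $\rho$ and $e_{S}$ is the average over the
copy of $\mathrm{SL}_{2}(\cO)$ attached to $\alpha$. The factor $eze$ is
invertible, and the right side kills $\phi$ by the Bruhat decomposition over
the residue field (Lemma \ref{lem:vanish}).

The case $\chi=1$ is due to Chan and Savin \cite{CS18}. It was extended to
non-split groups by Luo \cite{Luo26}, and to the pro-$p$ Iwahori level of
covering groups by Gao, Gurevich and Karasiewicz \cite{GGK}. The proof in
\cite{MP21} passes to the Hecke algebra of a Levi subgroup, twists to depth
zero by a character taken from the proof of \cite[Theorem 4.15]{Ro98},
descends to a finite group, and quotes Reeder \cite[\S 7.2]{Re02} for the
sign. Our two lemmas replace all four steps. The only result on types that we
assume is Roche's description of $(K,\rho)$ and its Hecke algebra, which is
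already needed to state the theorem. Solleveld \cite{Sol25}, and Opdam and
Solleveld \cite{OS}, obtain analogous results for many more blocks. They work
with the endomorphism algebra of a progenerator, normalized by means of the
Whittaker datum, so that deducing Theorem \ref{thm:main} from their work
would require a comparison with Roche's algebra.

Several ingredients are borrowed. The function $\phi$, and the use of a
Jacquet module to show that it generates, come from \cite{CS18,BH03,MP21}.
A Levi subgroup on which $\chi$ is essentially of depth zero is also used in
\cite{Ro98,MP21}. Computing with contracting elements is the technique of
Casselman and of Bushnell and Kutzko \cite[\S\S 6--7]{BK98}, and Lemma
\ref{lem:identity} is an explicit rank one form of the compatibility of
Hecke algebras with Jacquet functors (compare \cite[\S 9]{Ro98}). Lemma
\ref{lem:vanish} adapts the classical proof that a representation induced
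from a character of a non-minimal parabolic subgroup is not generic.

\section{Notations}

We write $\fp=\varpi\cO$ for the maximal ideal of $\cO$, and $\Fq$ for the
residue field, of characteristic $p$. Algebraic groups and their groups of
$F$-points are denoted by the same letter. A pinning of $(G,B,T)$ makes $G$ a
Chevalley group over $\cO$, and $x$ denotes the hyperspecial point fixed by
$G(\cO)$. Let $(X,\Phi,X^{\vee},\Phi^{\vee})$ be the root datum, $W$ the Weyl
group, $U_{\gamma}$ the root subgroups, and $\cT=T(\cO)$. We identify
$X^{\vee}$ with $T/\cT$ by $\lambda\mapsto\lambda(\varpi)$. All parabolic and
Levi subgroups contain $T$, and a bar denotes passage to the opposite
parabolic.

\section{Preliminaries}

\subsection{Idempotents}

We compute in the convolution algebra of compactly supported distributions on
$G$, which contains $G$ and acts on every smooth representation. For a
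compact subgroup $J$, let $e_{J}$ be its Haar measure of mass one. If $J$,
$J'$ and $JJ'$ are compact groups, then $e_{J}e_{J'}=e_{JJ'}$.

Let $\rho$ be a smooth character of a compact open subgroup $K$ and put
$e=\rho^{-1}e_{K}$. Then $\pi^{\rho}=e\pi$ for any smooth representation
$\pi$, and $\cH(G,\rho)=e\,C_{c}^{\infty}(G)\,e$. The elements of
$\cH(G,\rho)$ supported on $KgK$ are the multiples of $e\,g\,e$. If
$J\subset\ker\rho$, then $ee_{J}=e_{J}e=e$.

\subsection{Iwahori-Hecke algebras}\label{sec:IH}

Consider a root datum $(X,\Phi',X^{\vee},\Phi'^{\vee})$ with a positive
system. Let $W'$ be its Weyl group and $\ell'$ the length function on
$X^{\vee}\rtimes W'$. The Iwahori-Hecke algebra has a basis
$(T_{w})_{w\in X^{\vee}\rtimes W'}$, with $T_{w}T_{w'}=T_{ww'}$ when lengths
add and $T_{s}^{2}=(q-1)T_{s}+q$ for simple affine reflections $s$. Every
$T_{w}$ is invertible. We need two more standard facts.

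\begin{enumerate}
\item[(H1)] If $s=s_{\alpha}$ for a simple root $\alpha$ of $\Phi'$ and
$\langle\alpha,\mu\rangle=0$, then $T_{\mu}T_{s}=T_{\mu s}=T_{s}T_{\mu}$.
Indeed, translation by $\mu$ commutes with $s$ and fixes the affine root
$\alpha$, so $\ell'(\mu s)=\ell'(\mu)+1$.

\item[(H2)] (Bernstein; see \cite[\S 3]{Lu89}.) Write each
$\lambda\in X^{\vee}$ in one way as $\lambda_{1}-\lambda_{2}$ with
$\lambda_{1},\lambda_{2}$ dominant. Then the elements
$T_{\lambda_{1}}T_{\lambda_{2}}^{-1}T_{w}$, for $\lambda\in X^{\vee}$ and
$w\in W'$, form a basis. The same is true with antidominant in place of
dominant.
\end{enumerate}

\section{Gelfand-Graev spaces}

Let $\psi$ be a non-degenerate character of $U$, that is, a smooth character
which is non-trivial on each simple root subgroup. The group $G$ acts by
right translation on the space $V=\cind_{U}^{G}\psi$ of smooth functions $f$,
compactly supported modulo $U$, with $f(ug)=\psi(u)f(g)$. If a function with
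this transformation law is right invariant under a subgroup $J$, then
\begin{equation}
f(g)=0\quad\text{whenever }\psi\text{ is non-trivial on }U\cap gJg^{-1}.
\label{eq:vanish}
\end{equation}

Let $j:V\rightarrow V_{\bar{U}}$ be the projection to the unnormalized
Jacquet module. Recall that $j(f)=0$ if and only if $e_{D}f=0$ for some
compact open subgroup $D$ of $\bar{U}$. The next statement is known
\cite[\S 2.2]{BH03}, \cite[\S 4]{CS18}; we include the usual proof.

\begin{prop}\label{prop:jacquet}
There is an isomorphism $V_{\bar{U}}\cong C_{c}^{\infty}(T)$ under which $T$
acts by translation twisted by a positive character, and under which
$j(f)(t)=\int_{\bar{U}}f(t\bar{u})\,d\bar{u}$ for $f$ supported in
$U\bar{B}$.
\end{prop}

\begin{proof}
The cells $Un\bar{B}$, with $n$ representing $y\in W$, filter $V$ as a
$\bar{B}$-module. The subquotient $V_{y}$ consists of the smooth
$\psi$-equivariant functions on $Un\bar{B}$ with compact support modulo $U$.
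The open cell gives the submodule $V_{1}\cong C_{c}^{\infty}(\bar{B})$, whose
coinvariants are as described. By exactness, it remains to show that
$(V_{y})_{\bar{U}}=0$ for $y\neq1$.

Choose a simple root $\beta$ with $y^{-1}\beta<0$ and a compact subgroup
$A\subset U_{\beta}$ on which $\psi$ is non-trivial. Let $f\in V_{y}$ be
supported in $Un\Omega$ with $\Omega\subset\bar{B}$ compact. Some compact
open subgroup $D$ of $\bar{U}$ contains $(nb)^{-1}A(nb)$ for all
$b\in\Omega$. Then $e_{D}f$ is supported in $Un\Omega D$ and vanishes on
$n\Omega$ by (\ref{eq:vanish}). So $e_{D}f=0$.
\end{proof}

\begin{rem}
With relative roots, the same proof applies to a minimal parabolic subgroup
of any connected reductive group. Together with \cite[Theorem 7.9]{BK98},
this gives the cyclicity statement \cite[Theorem 1]{MP21}, exactly as in that
paper.
\end{rem}

\section{Principal series component}

\subsection{Roche's types}\label{sec:roche}

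Let $\chi$ be a smooth character of $\cT$. It has \emph{depth zero} if it
factors through $T(\Fq)$. From now on we assume the following.

\begin{hyp}\label{hyp}
If $\chi\neq1$, the center of $G$ is connected. If $\chi$ has positive depth,
then $F$ has characteristic $0$ and each irreducible factor of $\Phi$
satisfies: $p>n+1$ in type $A_{n}$; $p>2$ in types $B_{n},C_{n},D_{n}$; $p>3$
in type $F_{4}$; $p>5$ in types $G_{2},E_{6}$; $p>7$ in types $E_{7},E_{8}$.
\end{hyp}

For $\gamma\in\Phi$, let $c_{\gamma}\geq1$ be the least integer such that
$\chi\circ\gamma^{\vee}$ is trivial on $1+\fp^{c_{\gamma}}$. Fix any positive
system $\Sigma\subset\Phi$; it may be that of $B$, of $\bar{B}$, or neither.
Put
\[
K_{\gamma}=U_{\gamma}(\fp^{\lfloor c_{\gamma}/2\rfloor})\quad(\gamma\in\Sigma),
\qquad
K_{\gamma}=U_{\gamma}(\fp^{\lceil c_{\gamma}/2\rceil})\quad(\gamma\notin\Sigma),
\]
and let $K\subset G(\cO)$ be generated by $\cT$ and the $K_{\gamma}$. Let
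\[
\Phi'=\{\gamma\in\Phi\mid\chi\circ\gamma^{\vee}|_{\cO^{\times}}=1\},
\]
with positive system $\Phi'\cap\Sigma$ and Weyl group $W'$. We use the
following results of Roche \cite[\S 3, Theorems 4.15 and 6.3, \S 8]{Ro98}.

\begin{enumerate}
\item[(R1)] The character $\chi$ extends to a character $\rho$ of $K$ that is
trivial on every $K_{\gamma}$. For each parabolic subgroup $LR$, with Levi
factor $L$ and unipotent radical $R$, there is an Iwahori decomposition
$K=(K\cap R)(K\cap L)(K\cap\bar{R})$. Each factor is generated by those of
the groups $\cT$, $K_{\gamma}$ that it contains.

\item[(R2)] The algebra $\cH=\cH(G,\rho)$ is the Iwahori-Hecke algebra of
$(X,\Phi',X^{\vee},\Phi'^{\vee})$, in such a way that $T_{w}$ is supported on
$KwK$ for all $w\in X^{\vee}\rtimes W'$.
\end{enumerate}

In depth zero these hold with no condition on $F$; see
\cite[Theorem 7.12]{Mo93} and \cite[\S 3.3]{Ha12}. The assumption on the
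center serves to make $W'$ the full stabilizer of $\chi$ in $W$ (in depth
zero, see \cite[Theorem 5.13]{DL76}).

\subsection{Statement of Theorem}

Let $\cH_{W,\chi}$ be the span of the $T_{w}$ with $w\in W'$, and let $\sgn$
be its character $T_{w}\mapsto(-1)^{\ell'(w)}$. No choices are involved, since
for a simple reflection $s$ the quadratic relation singles out $T_{s}$ among
its non-zero multiples. (The basis used in \cite{MP21} consists of scalar
multiples of the $T_{w}$, and the formula for $\sgn$ there is to be read in
the present normalization.)

The character $\psi$ has \emph{generic depth zero} at $x$ if its restriction
to $U(\cO)$ is inflated from a generic character of $U(\Fq)$. In particular,
$\psi$ is then trivial on $U_{\gamma}(\fp)$ for all positive $\gamma$ and
non-trivial on $U_{\beta}(\cO)$ for all simple $\beta$.

\begin{thm}[{\cite[Theorem 3]{MP21}}]\label{thm:main}
Assume Hypothesis \ref{hyp}, and let $\psi$ have generic depth zero at $x$.
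Then there is an isomorphism of $\cH(G,\rho)$-modules
\[
(\cind_{U}^{G}\psi)^{\rho}\cong\cH(G,\rho)\otimes_{\cH_{W,\chi}}\sgn.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The generator}

The set $\Phi_{M}=\{\gamma\in\Phi\mid c_{\gamma}=1\}$ contains $\Phi'$, and
we claim that it is the root system of a Levi subgroup $M$. In depth zero,
$\Phi_{M}=\Phi$. Otherwise $p$ is good for $\Phi^{\vee}$, so the quotient of
$\mathbb{Z}\Phi^{\vee}$ by the span of the closed subsystem
$\Phi_{M}^{\vee}$ has no $p$-torsion \cite[I, \S 4]{SS70}. Thus if
$\gamma\in\Phi\cap\mathbb{Q}\Phi_{M}$, then
$m\gamma^{\vee}\in\mathbb{Z}\Phi_{M}^{\vee}$ for some $m$ prime to $p$. Since
$1+\fp$ is a pro-$p$ group, $c_{\gamma}=1$. So
$\Phi_{M}=\Phi\cap\mathbb{Q}\Phi_{M}$, which proves the claim.

Conjugating $(B,\psi)$ by an element of $N_{G}(T)(\cO)$ changes neither the
isomorphism class of $V$ nor the assumption on $\psi$. Keeping $(K,\rho)$
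fixed, we may therefore assume that $B$ lies in a parabolic subgroup $P=MN$
and that the roots of $\bar{B}\cap M$ are $\Sigma\cap\Phi_{M}$. Then
$K_{\gamma}\subset U_{\gamma}(\fp)$ for every root $\gamma$ of $U$, because
either $\gamma\notin\Sigma$ or $c_{\gamma}\geq2$. So $\psi$ and $\rho$ are
both trivial on $K\cap U$, and we can define $\phi\in V^{\rho}$, supported on
$UK$, by
\[
\phi(uk)=\psi(u)\rho(k).
\]

For $\lambda\in X^{\vee}$, put $Z_{\lambda}=e\,\lambda(\varpi)\,e$. By (R2)
this is a non-zero multiple of $T_{\lambda}$, hence invertible. Write each
$\lambda$ as $\lambda_{1}-\lambda_{2}$ with $\lambda_{1},\lambda_{2}$
dominant for $\bar{B}$, and put
$\theta_{\lambda}=Z_{\lambda_{1}}Z_{\lambda_{2}}^{-1}$.

\begin{lem}\label{lem:basis}
The functions $\theta_{\lambda}\phi$, $\lambda\in X^{\vee}$, form a basis of
$V^{\rho}$.
\end{lem}

\begin{proof}
Let $v\in V^{\rho}$, let $\lambda$ be dominant for $\bar{B}$, and put
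$t=\lambda(\varpi)$. Since $t^{-1}(K\cap U)t\subset K\cap U$, (R1) gives
$Z_{\lambda}v=e_{K\cap\bar{U}}\,tv$. Hence $j(Z_{\lambda}v)=t\,j(v)$, and
consequently $j(\theta_{\lambda}v)=\lambda(\varpi)j(v)$ for all
$\lambda\in X^{\vee}$.

If $j(v)=0$, then $e_{D}v=0$ for some compact $D\subset\bar{U}$. Taking $t$
as above with $tDt^{-1}\subset K$, we get $Z_{\lambda}v=0$, so $v=0$. Thus
$j$ embeds $V^{\rho}$ in the $\chi$-isotypical subspace of
$C_{c}^{\infty}(T)$. As $UK=U\cT(K\cap\bar{U})$, Proposition
\ref{prop:jacquet} shows that $j(\phi)$ is a non-zero function supported on
$\cT$. Its translates $j(\theta_{\lambda}\phi)$ form a basis of that
subspace.
\end{proof}

\subsection{The sign}

Fix a simple root $\alpha$ of $\Phi'$ and put $s=s_{\alpha}$. Let $S$ be the
image of $\mathrm{SL}_{2}(\cO)$ under the root homomorphism of $\alpha$.
Choose $\mu\in X^{\vee}$ which is orthogonal to $\pm\alpha$ and to no other
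root, and which is positive on the roots of $\bar{N}$. To find one, take a
central cocharacter of $M$ that is positive on the roots of $\bar{N}$,
perturb it inside $\alpha^{\perp}$, and clear denominators. Let $LR$ be the
parabolic subgroup in which $L$ has roots $\pm\alpha$ and $R$ has the roots
positive on $\mu$. Then $L\subset M$ and $\bar{N}\subset R\subset\bar{P}$.

The element $z=\mu(\varpi)$ is central in $L$. After replacing $\mu$ by a
large multiple, the groups $zR(\cO)z^{-1}$ and $z^{-1}\bar{R}(\cO)z$ lie in
$\ker\rho$, so that
\begin{equation}
e\,z\,e_{R(\cO)}=e\,z,\qquad e_{\bar{R}(\cO)}\,z\,e=z\,e.\label{eq:absorb}
\end{equation}

\begin{lem}\label{lem:identity}
We have $Z_{\mu}(T_{s}+1)=(q+1)\,e\,z\,e_{S}\,e$.
\end{lem}

\begin{proof}
Put $E=e\,z\,e_{S}\,e$. The group
$I=K_{\alpha}\,\alpha^{\vee}(\cO^{\times})\,K_{-\alpha}$ is the image of an
Iwahori subgroup of $\mathrm{SL}_{2}(\cO)$, and $I\subset\ker\rho$ because
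$\alpha\in\Phi'$. If $n\in S$ represents $s$, then
$(q+1)e_{S}=e_{I}+q\,e_{I}ne_{I}$. Hence $(q+1)E=Z_{\mu}+q\,e\,zn\,e$. The
last term is a multiple of $T_{\mu s}$, so (H1) gives
\[
E=Z_{\mu}\,\varepsilon,\qquad\varepsilon=\frac{1+aT_{s}}{q+1},
\]
for some $a\in\mathbb{C}$. We show that $\varepsilon$ is idempotent, and that
this forces $a=1$.

By (R1), $e=e_{K\cap R}\,e'\,e_{K\cap\bar{R}}$ with
$e'=\rho^{-1}e_{K\cap L}$. As $S$ commutes with $z$ and normalizes $R(\cO)$
and $\bar{R}(\cO)$, Equation (\ref{eq:absorb}) allows us to replace the
middle $e$ by $e'$ in both products
\[
E^{2}=(e\,z\,e_{S})\,e\,(z\,e_{S}\,e),\qquad
Z_{\mu}E=(e\,z)\,e\,(z\,e_{S}\,e).
\]
Now $K\cap L=\cT I$ and $\cT$ normalizes $S$, so $e'$ commutes with $e_{S}$
as well as with $z$. Since $e'e=e$, both products equal
$e\,z^{2}e_{S}\,e$. The element $Z_{\mu}$ is invertible and commutes with
$T_{s}$, so $\varepsilon^{2}=\varepsilon$. Comparing the coefficients of $1$
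and $T_{s}$, we get $1+qa^{2}=q+1$ and $2a+(q-1)a^{2}=(q+1)a$. Therefore
$a=1$.
\end{proof}

\begin{lem}\label{lem:vanish}
We have $e_{R(\cO)}\,e_{S}\,\phi=0$.
\end{lem}

\begin{proof}
Let $M_{\mathrm{sc}}$ be the simply connected cover of the derived group of
$M$, and let $H$ be the image in $M$ of the kernel of
$M_{\mathrm{sc}}(\cO)\rightarrow M_{\mathrm{sc}}(\Fq)$. It is normal in
$M(\cO)$ and is generated by the groups $U_{\gamma}(\fp)$ and
$\gamma^{\vee}(1+\fp)$ with $\gamma\in\Phi_{M}$. By the definition of
$\Phi_{M}$, we have $H\subset\ker\rho$, so $e_{H}\phi=\phi$. The group
$R(\cO)S$ contains $\bar{N}(\cO)$, and $\bar{N}(\cO)H$ is normal in
$\bar{P}(\cO)$. Hence $J=R(\cO)SH$ is a compact subgroup of $\bar{P}(\cO)$,
and the function in question is $f=e_{J}\phi$.

This function is supported in $UKJ$, which lies in $U\bar{P}(\cO)$ by (R1).
The group $\cT J$ contains the kernel of $\bar{P}(\cO)\rightarrow M(\Fq)$,
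and its image contains a Borel subgroup containing $T(\Fq)$. By the Bruhat
decomposition of $M(\Fq)$, the set $U\bar{P}(\cO)$ is covered by the double
cosets $UnJ$ with $n\in N_{M}(T)(\cO)$. So it suffices to show that $f(n)=0$
for such $n$.

Let $y$ be the image of $n$ in $W$. The cocharacter $y\mu$ is orthogonal to
the root $y\alpha$ of $M$, so it cannot be negative on all the simple roots
of $B\cap M$. Choose one of these, $\beta$, with
$\langle\beta,y\mu\rangle\geq0$. Then $y^{-1}\beta$ is $\pm\alpha$ or a root
of $R$, and so $U_{\beta}(\cO)\subset nJn^{-1}$. Since $B\subset P$, the root
$\beta$ is simple for $B$, and $\psi$ is non-trivial on $U_{\beta}(\cO)$. By
(\ref{eq:vanish}), $f(n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:identity}, Equation (\ref{eq:absorb}) and Lemma
\ref{lem:vanish} give
\[
Z_{\mu}(T_{s}+1)\phi=(q+1)\,e\,z\,e_{R(\cO)}\,e_{S}\,\phi=0.
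\]
As $Z_{\mu}$ is invertible, $T_{s}\phi=-\phi$ for every simple reflection $s$
of $W'$. Hence $h\otimes1\mapsto h\phi$ is a well-defined $\cH$-linear map
$\cH\otimes_{\cH_{W,\chi}}\sgn\rightarrow V^{\rho}$. A cocharacter that is
dominant for $\bar{B}$ is dominant for $\Phi'\cap\Sigma$, because
$\Phi'\subset\Phi_{M}$. So by (H2) the elements $\theta_{\lambda}\otimes1$
form a basis of the source. By Lemma \ref{lem:basis}, their images form a
basis of $V^{\rho}$.
\end{proof}

\begin{thebibliography}{MP21}

\bibitem[BH03]{BH03} C.~J. Bushnell and G.~Henniart, \emph{Generalized
Whittaker models and the Bernstein center}, Amer. J. Math. \textbf{125}
(2003), 513--547.

\bibitem[BK98]{BK98} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth
representations of reductive $p$-adic groups: structure theory via types},
Proc. London Math. Soc. (3) \textbf{77} (1998), 582--634.

\bibitem[CS18]{CS18} K.~Y. Chan and G.~Savin, \emph{Iwahori component of the
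Gelfand-Graev representation}, Math. Z. \textbf{288} (2018), 125--133.

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of
reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976),
103--161.

\bibitem[GGK]{GGK} F.~Gao, N.~Gurevich and E.~Karasiewicz, \emph{Genuine
pro-$p$ Iwahori-Hecke algebras, Gelfand-Graev representations, and some
applications}, arXiv:2204.13053.

\bibitem[Ha12]{Ha12} T.~J. Haines, \emph{Base change for Bernstein centers of
depth zero principal series blocks}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{45} (2012), 681--718.

\bibitem[Luo26]{Luo26} Y.~Luo, \emph{Iwahori component of the Gelfand-Graev
representation for reductive groups}, arXiv:2607.17163.

\bibitem[Lu89]{Lu89} G.~Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[MP21]{MP21} M.~Mishra and B.~Pattanayak, \emph{Principal series
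component of Gelfand-Graev representation}, Proc. Amer. Math. Soc.
\textbf{149} (2021); arXiv:2010.13341.

\bibitem[Mo93]{Mo93} L.~Morris, \emph{Tamely ramified intertwining algebras},
Invent. Math. \textbf{114} (1993), 1--54.

\bibitem[OS]{OS} E.~Opdam and M.~Solleveld, \emph{Hermitian duals and generic
representations for affine Hecke algebras}, arXiv:2309.04829.

\bibitem[Re02]{Re02} M.~Reeder, \emph{Isogenies of Hecke algebras and a
Langlands correspondence for ramified principal series representations},
Represent. Theory \textbf{6} (2002), 101--126.

\bibitem[Ro98]{Ro98} A.~Roche, \emph{Types and Hecke algebras for principal
series representations of split reductive $p$-adic groups}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{31} (1998), 361--413.

\bibitem[Sol25]{Sol25} M.~Solleveld, \emph{On principal series
representations of quasi-split reductive $p$-adic groups}, Pacific J. Math.
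\textbf{334} (2025), no.~2; arXiv:2304.06418.

\bibitem[SS70]{SS70} T.~A. Springer and R.~Steinberg, \emph{Conjugacy
classes}, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture
Notes in Math. \textbf{131}, Springer, 1970, 167--266.

\end{thebibliography}

\end{document}
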